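# Partition functions and faithfulness of r-spin and framed TQFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville, Meir and Szegedy determined which invariants of closed $r$-spin surfaces come from a TQFT valued in some abelian tensor category, for $r\ge1$ in characteristic zero. We solve this realisation problem in every characteristic and for every $r\ge 0$, including the framed case. We also solve it for the targets Vec and sVec. We then determine which invariants come from a faithful sVec-valued TQFT. Faithful TQFTs exist over $\mathbb C$ for every $r\ge1$, whereas no framed TQFT with a Hom-finite linear target is faithful.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and let $\mathrm{Bord}^r$ be the category of 2-dimensional $r$-spin bordisms. We allow $r=0$, the framed case; then $\mathbb Z/r=\mathbb Z$ and every $d\ge0$ divides $r$. A TQFT is a symmetric monoidal functor on $\mathrm{Bord}^r$. A target category is *good* if it is $K$-linear, abelian and rigid, with finite-dimensional Hom spaces and $\mathrm{End}(\mathbf 1)=K$.

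The closed connected $r$-spin surfaces are the following (see [CMS, §2], [SS]). We name the values a TQFT takes on them.

- The sphere, if $r\in\{1,2\}$, has value $\sigma$.
- There is one torus for each $d\mid r$, with value $\beta_d$.
- If $r>0$, put $\rho=r/\gcd(r,2)$. For $n\ge1$ and $r$ even there are two surfaces of genus $n\rho+1$, with values $\alpha_n^\pm$. For $r$ odd there is one, and we write its value as $\alpha_n^+=\alpha_n^-$.

A *partition function* is any family $\chi=(\sigma,\beta_d,\alpha_n^\pm)$ in $K$. It is *realisable* in a category if it comes from a TQFT with that target. Consider the following condition.

**(E)** If $r>0$, there are finitely supported $m^\pm\colon K^\times\to K$ with $\alpha_n^\pm=\sum_\lambda m^\pm_\lambda\lambda^n$ for all $n\ge1$. If $r=0$, there is a finitely supported $\ell\colon K^\times\to K$ with $\beta_{|b|}=\sum_\lambda\ell_\lambda\lambda^b$ for all $b\in\mathbb Z$.

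These coefficients are unique. We put $\ell=0$ if $r>0$, and $m^\pm=0$ if $r=0$.

### Previously known results

- For $p=0$ and $r\ge1$, Carqueville, Meir and Szegedy [CMS, Theorem 1.2] proved that realisability in a good category is equivalent to (E).
- For $r=1$, Khovanov, Ostrik and Kononov [KOK, §3] treated good targets in all characteristics. Im, Khovanov and Ostrik [IKO, §5] treated Vec in characteristic zero.
- For $r=1$, Gajović, Petrić and Telebaković Onić [GPT] constructed a faithful TQFT.
- The introduction of [CMS] raises the question of distinguishing all morphisms of $\mathrm{Bord}^r$. The result proved there (Theorem 1.1) concerns closed connected surfaces.

### Results

For $p=0$, define $o_e\in K$ for the positive divisors $e$ of $r$ by
$$\beta_d=\sum_{e\mid d}e\,o_e\qquad(0<d\mid r).$$

**Theorem A.** *Let $p=0$ and $r\ge0$.*

1. *$\chi$ is realisable in a good category if and only if (E) holds.*
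2. *$\chi$ is realisable in sVec if and only if (E) holds, all $\frac12(m^+_\lambda\pm m^-_\lambda)$ are non-negative integers, and all $o_e$ and $\ell_\lambda$ are integers.*
3. *$\chi$ is realisable in Vec if and only if (E) and the following hold.*
   - *(a) $m^+=m^-$, and all $m^+_\lambda$, $o_e$ and $\ell_\lambda$ are non-negative integers.*
   - *(b) $\ell_{-1}$ is even. If $r>0$ is even, then $\sum_{2\mid e\mid r}o_e$ and $\sum_{2\mid e\mid r/2}o_e$ are even.*
   - *(c) Put $M=\sum_\lambda m_\lambda^+$. Either $\beta_1\ge M+1$ (with $\beta_1\ge M+2$ if $r\in\{1,2\}$), or all $\beta_d$ equal $M$ (with $\sigma=\sum_\lambda m^+_\lambda/\lambda$ if $r\in\{1,2\}$).*

**Theorem B.** *Let $p>0$ and $r\ge0$. Then $\chi$ is realisable in a good category if and only if all of the following hold:*

- *(E) holds, and all $m_\lambda^\pm$, $\ell_\lambda$ and $\beta_d$ lie in $\mathbb F_p$;*
- *$\beta_{pd}=\beta_d$ whenever $pd\mid r$;*
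- *$m^+=m^-$ if $p=2$.*

*Such a $\chi$ is realisable in sVec if $p$ is odd. It is realisable in Vec if and only if $m^+=m^-$.*

Call $\chi$ *independent* if its values, one for each closed connected surface, are non-zero and multiplicatively independent.

**Theorem C.**

1. *Let $p=0$ and $r\ge1$. Then $\chi$ comes from a faithful TQFT $\mathrm{Bord}^r\to\mathrm{sVec}$ if and only if it is independent and satisfies the conditions of Theorem A(2).*
2. *Suppose $p=0$ and $K$ contains a transcendental number, for instance $K=\mathbb C$. For every $r\ge1$ there is a faithful TQFT valued in sVec. There is one valued in Vec if and only if $r$ is odd.*
3. *No framed TQFT valued in a linear symmetric monoidal category with finite-dimensional Hom spaces, over any field, is faithful.*

Apart from the cases credited above, these results are to our knowledge new. We note four consequences.

- In [CMS] the torus invariants are unconstrained. In sVec they satisfy the Gauss congruences $\beta_d\equiv\beta_{d/q}\pmod{q^k}$ for prime powers $q^k\mid d$.
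- Let $r\ge3$ and $p=0$. The torus invariants of non-zero Vec-valued theories are exactly the families $\beta_d=|\mathrm{Fix}(\tau^d)|$, where $\tau$ is an even permutation of a finite set, $\tau^r=1$, $\tau$ has a fixed point, and (for even $r$) $\tau$ is also even on $\mathrm{Fix}(\tau^{r/2})$. Here $o_e$ is the number of $e$-cycles.
- For $p=0$, the numbers $\beta_d=\operatorname{tr}\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^d=2,3,7,18,\dots$ satisfy A(3) with $r=0$, because $o_e$ counts periodic orbits of an edge shift. So one Vec-valued TQFT separates all framed tori, in contrast with C(3).
- For $p>0$, no TQFT with a good target is faithful, since $\beta_1^p=\beta_1$.

## 2. Closed $\Lambda_r$-Frobenius algebras

Formulas with elements denote morphisms in a symmetric monoidal category. In such formulas a sign $\pm$ indicates a use of the symmetry.

A *twisted Frobenius algebra* $C$ consists of:

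- objects $C_a$ for $a\in\mathbb Z/r$, with an associative product $\mu\colon C_a\otimes C_b\to C_{a+b-1}$ and a unit $1\in C_1$;
- a map $\varepsilon\colon C_{-1}\to\mathbf 1$ such that the pairing $\varepsilon(xy)$ on $C_{-a}\otimes C_a$ is non-degenerate, with copairing $\delta_a\colon\mathbf 1\to C_a\otimes C_{-a}$;
- a degree-preserving algebra automorphism $N$.

These data must satisfy:

**(F1)** $N^a=N^r=\mathrm{id}$ on $C_a$.

**(F2)** $\pm xy=N^{1-a}(y)\,x=y\,N^{b-1}(x)$ for $x\in C_a$ and $y\in C_b$.

Put $h(a,b)=\mu\circ(N^{b+1}\otimes\mathrm{id})\circ\delta_a\colon\mathbf 1\to C_{-1}$. We call $C$ a *closed $\Lambda_r$-Frobenius algebra*, or briefly a *$\Lambda_r$-algebra*, if moreover:

**(F3)** $h(a+b,b)=h(a,b)$ for all $a,b$.

Here $N$ is the Nakayama automorphism. Conventions for it differ by inversion, and (F2) fixes ours.

We use the theorem of Stern and Szegedy [SS, Corollary 5.2.2]; see also [CMS, §2.2], and [CS, §2] for $r\ge0$. *The circles $S_a$, pairs of pants, discs and a generating deck transformation $N$ form a $\Lambda_r$-algebra in $\mathrm{Bord}^r$. Evaluation on it is an equivalence between TQFTs and $\Lambda_r$-algebras in the target.* In particular, every consequence of the axioms holds in $\mathrm{Bord}^r$.

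Degreewise direct sums and tensor products of $\Lambda_r$-algebras are $\Lambda_r$-algebras. Their partition functions are the sums and products of the given ones. If $s\mid r$, a $\Lambda_s$-algebra $C$ *pulls back* to the $\Lambda_r$-algebra with components $C_{a\bmod s}$.

Axioms (F1) and (F2) give $\pm\varepsilon(xy)=\varepsilon(N(y)x)$. Hence $\operatorname{tr}f=\varepsilon\mu(Nf\otimes\mathrm{id})\delta_a$ for $f\in\mathrm{End}(C_a)$. Every $u\colon\mathbf 1\to C_1$ is central and fixed by $N$, so
$$\varepsilon\big(u\,h(a,b)\big)=\operatorname{tr}(uN^b\mid C_a).\tag{1}$$

In a good category, let $C(a,\zeta)$ be the generalised $\zeta$-eigenobject of $N$ on $C_a$. The pairing is $N$-invariant, so $C(a,\zeta)$ is dual to $C(-a,\zeta^{-1})$. Moreover,
$$\text{in Vec with }p\ne2,\qquad \dim C(a,-1)\text{ is even if }2a=0.\tag{2}$$
Indeed, taking Gram determinants in $\varepsilon(xy)=\varepsilon(N(y)x)$ shows that $N$ has determinant $1$ on this space. Neither (1) nor (2) uses (F3).

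**Lemma 1.** *In any $\Lambda_r$-algebra the following hold.*

- *(a) $h(a,b)$ depends only on $d=\gcd(a,b,r)$. We denote it by $h_d$.*
- *(b) $xh_d=h_dx=h_dN^2(x)$.*
- *(c) $h(a+c-1,b)\,x=h(a,b)\,N^{b+1}(x)$ for $x\in C_c$.*
- *(d) $h_eh_d=h_eh_1$ for $d$ odd, and $h_eh_d=h_eh_r$ for $d$ even. Also $h_r^2=h_1^2$.*

*Proof.* (a) By (F1) and (F3), $h$ is invariant under $(a,b)\mapsto(a,a+b)$ and $(a,b)\mapsto(a+b,b)$. These generate $SL_2(\mathbb Z)$, whose orbits on $(\mathbb Z/r)^2$ are classified by the gcd.

(b) Apply (F2) with $y=h_d$, noting that $N$ is trivial on $C_{-1}$.

(c) The Frobenius identity reads $(x\otimes1)\delta_a=\delta_{a+c-1}(1\otimes x)$. Apply $\mu\circ(N^{b+1}\otimes\mathrm{id})$ and use (b).

(d) By (b), the $SL_2(\mathbb Z)$-invariant function $h_eh(a,b)$ is unchanged by $b\mapsto b+2$. So it depends only on $\gcd(a,b,r,2)$. Next, (c) with $a=b=c=0$ gives $h_1x=h_rN(x)$ on $C_0$. Therefore $h_1^2=h_1h(0,1)=h_rh(0,2)=h_r^2$. ∎

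**Lemma 2.** *Let $\Sigma\colon S_{a_1}\sqcup\dots\sqcup S_{a_n}\to\varnothing$ be connected of genus $g$. Then $\sum_i(a_i-1)=2g-2$ in $\mathbb Z/r$, and for some $d_j$ and $k_i$,*
$$\Sigma=\varepsilon\big(h_{d_1}\cdots h_{d_g}\,N^{k_1}(x_1)\cdots N^{k_n}(x_n)\big).\tag{3}$$

*Proof.* The congruence is the existence condition for $r$-spin structures with prescribed boundary [RS, §2]. Up to isomorphism relative to the boundary, these structures form a torsor over $H^1(\Sigma,\partial\Sigma;\mathbb Z/r)$. Deck transformations of the boundary circles act through the map from $H^0(\partial\Sigma;\mathbb Z/r)$. If $g=0$, this map is onto, because $H^1(\Sigma)\to H^1(\partial\Sigma)$ is injective. This proves (3) in genus zero.

In general, remove $g$ disjoint annuli to leave a connected planar surface. This writes $\Sigma$ as a planar bordism precomposed with $g$ copairings. Now use the genus-zero case and $\mu(N^i\otimes N^j)\delta_a=h(a,i-j-1)$. ∎

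In this notation,
$$\sigma=\varepsilon(1),\qquad \beta_d=\varepsilon(h_d),\qquad\alpha_n^+=\varepsilon(h_1^{n\rho+1}),\qquad\alpha_n^-=\varepsilon(h_rh_1^{n\rho}).$$

## 3. Two constructions

### Invertible theories

For $\kappa\in K^\times$, let $E_\kappa^+$ have one basis vector $v_a$ in each degree, with $v_av_b=v_{a+b-1}$, $\varepsilon(v_{-1})=\kappa^{-1}$ and $N=\mathrm{id}$.

For $r$ even and $p\ne2$, let $E^-_\kappa$ in sVec have the same product and counit, but with $v_a$ of parity $a-1$ and $Nv_a=(-1)^{a-1}v_a$. This is a rescaled Arf theory ([RS], [CMS, §3.1]).

In $E^\pm_\kappa$ we have $h_d=\kappa v_{-1}$ for $d$ odd and $h_d=\pm\kappa v_{-1}$ for $d$ even. With $\lambda=\kappa^\rho$, the partition function is
$$\sigma=\lambda^{-1},\qquad\beta_{\rm odd}=1,\qquad\beta_{\rm even}=\pm1,\qquad\alpha_n^+=\lambda^n,\qquad\alpha_n^-=\pm\lambda^n.\tag{4}$$

### Prescribing the torus invariants

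Let $(\gamma_d)_{d\mid r}$ be scalars. If $p>0$, assume $\gamma_{pd}=\gamma_d$ whenever $pd\mid r$. If $r=0$, assume $\gamma_{|b|}=\sum_\zeta\ell_\zeta\zeta^b$ for all $b\in\mathbb Z$, with $\ell$ finitely supported.

In this subsection $e$ runs over positive divisors of $r$ that are non-zero in $K$. There are unique $n_e\in K$ with $\gamma_d=\sum_{e\mid d}e\,n_e$ for all positive $d\mid r$. Put
$$w(a,\zeta)=\sum_{e\mid\gcd(a,r),\ \zeta^e=1}n_e,$$
except that $w(0,\zeta)=\ell_\zeta$ when $r=0$. The sum $\sum_{\zeta^e=1}\zeta^b$ equals $e$ if $e\mid b$ and vanishes otherwise. Hence
$$\sum_\zeta w(a,\zeta)\,\zeta^b=\gamma_{\gcd(a,b,r)}\qquad(b\in\mathbb Z).\tag{5}$$
By independence of characters, (5) determines $w$. Also $w(a,\zeta)=w(-a,\zeta^{-1})$, and this vanishes unless $\zeta^a=\zeta^r=1$.

The next lemma enlarges an algebra so as to enforce (F3). It generalises the algebras $\mathbf 1\oplus V\oplus\mathbf 1$ of [KOK, §2.2] and [CMS, §§3.2–3.3], in the manner of a connected sum of Gorenstein algebras.

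**Lemma 3.** *Let $Q=K1\oplus\mathfrak m$ be a finite-dimensional twisted Frobenius algebra in Vec, with $N$ diagonalisable and $\mathfrak m$ a nilpotent graded $N$-stable ideal. Suppose $z\in\mathfrak m\cap Q_{-1}$ satisfies $\varepsilon(z)=1$ and $z\mathfrak m=\mathfrak mz=0$. Put $v(a,\zeta)=w(a,\zeta)-\dim Q(a,\zeta)$.*

*Suppose a good category has an object of dimension $v(a,\zeta)$ for each $(a,\zeta)$. When $2a=0$ and $\zeta=\pm1$, suppose this object can be chosen with a non-degenerate $\zeta$-symmetric form. Then $Q$ embeds in a $\Lambda_r$-algebra in that category, compatibly with the product, $1$, $N$ and $\varepsilon$, in which $h_d=\gamma_dz$. In particular, that algebra has $\beta_d=\gamma_d$ and $h_dh_{d'}=0$.*

*Proof.* Choose such objects $V(a,\zeta)$, with $V(-a,\zeta^{-1})$ dual to $V(a,\zeta)$, and take the zero object when $v(a,\zeta)=0$. Put $V_a=\bigoplus_\zeta V(a,\zeta)$, with $N$ acting by $\zeta$ on $V(a,\zeta)$.

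There are non-degenerate pairings $V_a\otimes V_{-a}\to\mathbf 1$ with $\pm\langle x,y\rangle=\langle Ny,x\rangle$. For an index with $(a,\zeta)=(-a,\zeta^{-1})$, use the given form. For two distinct dual indices, use evaluation in one order and let the identity define the other order. Applying the identity twice shows that the pairing is $N$-invariant.

On $Q\oplus V$, keep the structure of $Q$, let $1$ be the unit, and set
$$\mathfrak mV=V\mathfrak m=0,\qquad\varepsilon(V)=0,\qquad xy=\langle x,y\rangle z\quad(x,y\in V).$$
The last product is zero unless the degrees are opposite. Any triple product from $\mathfrak m\oplus V$ with a factor in $V$ vanishes in both bracketings, so the product is associative. The pairing $\varepsilon(xy)$ is the orthogonal sum of the two given pairings. Axiom (F1) holds by construction. The only non-trivial new case of (F2) is the identity imposed on $\langle\,,\rangle$.

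By (1), the contribution of $Q$ to $h(a,b)$ pairs to zero with every $u\in\mathfrak m\cap Q_1$, since $uN^b$ is nilpotent. It is therefore a multiple of $z$. The contribution of $V$ is also a multiple of $z$. By (1) and (5),
$$h(a,b)=\operatorname{tr}(N^b\mid Q_a\oplus V_a)\,z=\gamma_{\gcd(a,b,r)}\,z.$$
This proves (F3). ∎

The basic example is $Q_0=K[z]/(z^2)$, with $z$ in degree $-1$, $\varepsilon(z)=1$ and $N=\mathrm{id}$. If $r\in\{1,2\}$, the value $\varepsilon(1)$ may be chosen freely.

## 4. Proof of Theorems A and B

Given (E), put
$$\gamma_d=\begin{cases}\beta_d-\sum_\lambda m^+_\lambda& d\text{ odd},\\ \beta_d-\sum_\lambda m^-_\lambda& d\text{ even},\end{cases}\qquad\quad\sigma_0=\sigma-\sum_\lambda m^+_\lambda/\lambda.$$
When $p=0$, the numbers $n_e$ attached to $\gamma$ in §3 are
$$n_1=o_1-\sum_\lambda m_\lambda^+,\qquad n_2=o_2+\tfrac12\sum_\lambda(m^+_\lambda-m^-_\lambda)\ \ (2\mid r),\qquad n_e=o_e\ \ (e>2).\tag{6}$$

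### Necessity

Let $C$ be a $\Lambda_r$-algebra in a good category. Nilpotent endomorphisms have trace zero, by additivity of traces in exact sequences. If $p>0$, apply this to $\mathrm{id}-c$ on $X^{\otimes p}$, where $c$ is a $p$-cycle. This gives the standard fact that $\dim X\in\mathbb F_p$ for every object $X$.

By (1), $\beta_d=\dim C_d$ and
$$\beta_{\gcd(b,r)}=\sum_\zeta\dim C(0,\zeta)\,\zeta^b.\tag{7}$$
For $r=0$ this is (E), with $\ell_\zeta=\dim C(0,\zeta)$. For $p>0$, raising (7) to the $p$-th power gives $\beta_{pd}=\beta_d^p=\beta_d$.

**Blocks.** Let $r>0$. The primitive idempotents of the finite-dimensional commutative algebra $\mathrm{Hom}(\mathbf 1,C_1)$ split $C$ into a direct sum of *blocks*. In one block, $H=h_1^\rho\in\mathrm{Hom}(\mathbf 1,C_1)$ is a scalar $\lambda$ plus a nilpotent. By (1), the invariants of this block satisfy
$$\alpha_n^+=\operatorname{tr}(H^n\mid C_1)=\beta_1\lambda^n,\qquad\alpha_n^-=\operatorname{tr}(H^n\mid C_0)=\beta_r\lambda^n.$$
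This proves (E). The numbers $m^+_\lambda$ and $m^-_\lambda$ are the sums of $\beta_1$ and of $\beta_r$ over the blocks with eigenvalue $\lambda\ne0$. In particular they lie in $\mathbb F_p$ if $p>0$.

In a block with $\lambda\neq0$ we can cancel $h_1$. Lemma 1(d) then gives $h_d=h_1$ for $d$ odd and $h_d=h_r$ for $d$ even. If $r\in\{1,2\}$, also $\varepsilon(1)=\varepsilon(h_1H^{-1})=\beta_1/\lambda$. If $p=2$ and $r$ is even, such a block has $\beta_r=\beta_2=\beta_1$, so $m^+=m^-$. This proves necessity for good targets in both theorems.

It also shows that the sum $C^0$ of the blocks with $\lambda=0$ has torus invariants $\gamma_d$ and sphere invariant $\sigma_0$. For $r=0$ we put $C^0=C$.

**Blocks with $\lambda\ne0$ in sVec ($p\neq2$) or Vec.** Let $x\in C_1$ be homogeneous and nilpotent. For homogeneous $y\in C_1$ we have $\varepsilon(xh_1y)=0$: by (1) if $xy$ is even, and by parity otherwise. Since $h_1C_1=C_{-1}$, we get $x=0$. Odd elements of $C_1$ square to zero and its even part is local, so $C_1=K$.

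Thus $\beta_1=1$ and $C_{-1}=Kh_1$, whence $h_r=\beta_rh_1$. Now $h_r^2=h_1^2$ gives $\beta_r=\pm1$. So for $p=0$, the number $\frac12(m^+_\lambda\pm m^-_\lambda)$ counts the blocks with eigenvalue $\lambda$ and $\beta_r=\pm1$.

In Vec, take $x,y,u\in C_0$. We have $xy=\varepsilon(xy)h_1$, so associativity gives $\varepsilon(xy)u=\varepsilon(yu)x$. By non-degeneracy, $C_0$ has dimension at most one. Hence $\beta_r=1$, and $m^+=m^-$ in every characteristic. This completes necessity in Theorem B.

**The part $C^0$ in sVec or Vec, for $p=0$.** By (1), the categorical dimensions of the spaces $C^0(a,\zeta)$ satisfy (5), so they equal $w(a,\zeta)$. Taking $a=e$ and $\zeta$ of order $e$ gives
$$n_e=\dim C^0(e,\zeta).$$
So all $n_e$ and $\ell_\zeta$ are integers, and in Vec they are non-negative. With (6), this gives the conditions of A(2) and A(3a).

Condition A(3b) is (2) for $C^0$ with $a=0$ and $a=r/2$.

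For A(3c), if $C^0=0$ the second alternative holds. Otherwise $\gamma_1=\dim C^0_1\ge1$. Suppose $r\in\{1,2\}$ and $\gamma_1=1$. Then the nilpotent element $h_1\in C_1^0=K$ is zero, contradicting $\varepsilon(h_1)=1$.

### Sufficiency

For A(1) we need a target. Deligne's category $\mathrm{Rep}(S_t)$ is semisimple for $t\notin\mathbb Z_{\ge0}$. It contains a commutative Frobenius algebra $X_t$ whose oriented TQFT takes the value $t$ on every closed connected surface ([De]; see [CMS, §4.3]). Let $\mathcal U$ be the filtered union of the categories
$$\mathrm{sVec}\boxtimes\mathrm{Rep}(S_{t_1})\boxtimes\dots\boxtimes\mathrm{Rep}(S_{t_k})$$
over the finite subsets $\{t_1,\dots,t_k\}$ of $K\setminus\mathbb Z_{\geq0}$. This is a semisimple good category. For $t\in\mathbb Z_{\ge0}$ put $X_t=K^t$.

For each $\lambda$ choose $\kappa$ with $\kappa^\rho=\lambda$. If $m^+_\lambda=m^-_\lambda$, take $m^+_\lambda$ copies of $E_\kappa^+$. Otherwise $r$ is even and $p\ne2$, and we take $\frac12(m_\lambda^+\pm m^-_\lambda)$ copies of $E^\pm_\kappa$. For $p>0$ we lift these numbers to non-negative integers. In $\mathcal U$, "$t$ copies" means the tensor product with the pull-back of $X_t$, as in [CMS].

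By (4), it remains to realise the partition function $(\sigma_0,\gamma_d,0)$. We apply Lemma 3 to $Q_0$, with $\varepsilon(1)=\sigma_0$ if $r\in\{1,2\}$. Its hypothesis holds in each case.

- **In $\mathcal U$.** The objects $X_t$ and $X_{-t}\otimes K^{0|1}$ have dimension $t$. They carry a symmetric and an antisymmetric non-degenerate form respectively.
- **In sVec, $p=0$.** All $v(a,\zeta)$ are integers by (6). The spaces $K^{i|2j}$ carry symmetric forms and the spaces $K^{2i|j}$ carry antisymmetric forms. Both families attain every integer dimension.
- **In Vec, $p>0$.** All $v(a,\zeta)$ lie in $\mathbb F_p$. For odd $p$ every residue has an even non-negative representative. For $p=2$ only symmetric forms are needed.
- **In Vec, $p=0$.** Under the second alternative in (c) there is nothing left to realise. Under the first, (a) and (c) give $v(a,\zeta)\in\mathbb Z_{\geq0}$. By (b), $v(a,-1)$ is even when $2a=0$.

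This proves Theorems A and B. ∎

## 5. Separating connected bordisms

In this section $p=0$ and $r\ge1$.

For each $s\ge1$, fix a $\Lambda_s$-algebra $T_s$ in Vec whose torus invariants are pairwise distinct and in which $h_dh_{d'}=0$. Lemma 3 applied to $Q_0$ provides one, with rapidly increasing positive even $n_e$.

We also need algebras that detect planar bordisms. Let $I$ be a finite non-empty ordered set. Call a family $(a_i,\zeta_i)_{i\in I}$, with $a_i\in\mathbb Z/s$ and $\zeta_i^s=1$, *$s$-admissible* if
$$\sum_i(a_i-1)=-2,\qquad\prod_i\zeta_i=1,\qquad\zeta_i^{a_i}=1,\qquad\zeta_i^{a_j-1}\zeta_j^{a_i-1}=1\quad(i\ne j).\tag{8}$$

**Lemma 4.** *For every $s$-admissible family there is a $\Lambda_s$-algebra in Vec with $h_dh_{d'}=0$ that contains elements $y_i$ of degree $a_i$ with $Ny_i=\zeta_iy_i$ and $\varepsilon(\prod_iy_i)=1$.*

*Proof.* Let $Q$ be the quantum exterior algebra on generators $y_i$, with relations
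$$y_i^2=0,\qquad y_iy_j=\zeta_j^{1-a_i}y_jy_i\quad(i\neq j).$$
The last condition in (8) makes the relations for $(i,j)$ and $(j,i)$ equivalent. So the ordered monomials $y_S$, for $S\subseteq I$, form a basis.

Give $y_S$ the degree $a_S=1+\sum_{i\in S}(a_i-1)$, and let $N$ act on it by $\zeta_S=\prod_{i\in S}\zeta_i$. Let $\varepsilon$ be the coefficient of $z=y_I$, which has degree $-1$. The resulting pairing matches complementary subsets, so it is non-degenerate.

By (8),
$$\zeta_S^{a_S}=\prod_{j\in S}\zeta_j^{a_j}\prod_{i,j\in S,\ i\ne j}\zeta_j^{a_i-1}=1,$$
which gives (F1). For disjoint $S$ and $T$ we have
$$y_Sy_T=\zeta_T^{1-a_S}y_Ty_S=\zeta_S^{a_T-1}y_Ty_S,$$
and for overlapping $S$ and $T$ all three terms vanish. This is (F2).

Apply Lemma 3 with all $n_e=2\dim Q$. Every $w(a,\zeta)$ is even, and it is at least $\dim Q$ when $\zeta^a=\zeta^s=1$. So $v\ge0$, and (2) for $Q$ gives the required parity. ∎

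Let $D$ be the direct sum of the pull-backs to $\Lambda_r$-algebras of the following:

- the algebras $T_s$ for $s\mid r$;
- the algebras of Lemma 4, for all $s\mid r$ and all $s$-admissible families indexed by $\{1,\dots,k\}$ with $k\le r^2$.

If $r$ is even, also include the tensor product of each of these pull-backs with $E_1^-$. This is a finite sum, and $h_dh_{d'}=0$ in $D$. For odd $r$ it lies in Vec.

**Proposition 5.** *Let $\Sigma\neq\Sigma'\colon S_{a_1}\sqcup\dots\sqcup S_{a_n}\to\varnothing$ be connected of the same genus $g$, with $n\ge1$. If $r$ is odd, $D$ distinguishes them. If $r$ is even, $D\oplus E^-_\kappa$ distinguishes them, for every $\kappa$.*

*Proof.* We use the normal form (3). By (F2),
$$x_ix_j=N^{a_j-1}(x_i)\,N^{a_i-1}(x_j).$$
This remains true with other factors between $x_i$ and $x_j$. Indeed, (F2) moves those factors to the left of $x_i$, at the cost of applying $N^{1-a_i}$ to them. Also $N$ is trivial on $C_{-1}$. So (3) is unchanged when $k=(k_i)$ is shifted by the subgroup $W\subseteq(\mathbb Z/r)^n$ generated by
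$$\sum_i\mathbf e_i,\qquad a_i\mathbf e_i,\qquad(a_j-1)\mathbf e_i+(a_i-1)\mathbf e_j\quad(i\ne j).\tag{9}$$

**Genus 0.** The exponent vectors $k,k'$ of $\Sigma,\Sigma'$ differ modulo $W$. So some character $\zeta=(\zeta_i)$ of $(\mathbb Z/r)^n/W$ separates them. By Lemma 2 and (9), the family $(a_i,\zeta_i)$ is $r$-admissible. It suffices to find, in one summand, vectors $x_i$ of degree $a_i$ with $Nx_i=\zeta_ix_i$ and $\varepsilon(x_1\cdots x_n)\ne0$. Since $n$ is unbounded, we first reduce to a family of size at most $r^2$.

Suppose a pair $(a,\xi)$ with $\xi\ne1$ occurs at two indices. Then $\xi^{2(a-1)}=\xi^a=1$, so $\xi=-1$ and both $a$ and $r$ are even. The numbers $\omega_l=(-1)^{a_l-1}$ then define another character $\omega$ that is trivial on $W$. By (8), $\zeta_l^{a-1}=\omega_l$ for every $l$. Therefore $(\zeta_l\omega_l)^{a-1}=1$. As $a-1$ is odd, no $\zeta_l\omega_l$ equals $-1$. So the character $\zeta\omega$ has no repeated pair with eigenvalue different from $1$.

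Put $\zeta'=\zeta\omega$ in this situation, and $\zeta'=\zeta$ otherwise. In both cases $I=\{i:\zeta'_i\ne1\}$ has at most $r^2$ elements.

If $I$ is empty, then $\zeta=\omega$, and the vectors $v_{a_i}$ in $E_\kappa^-$ work.

Otherwise let $s$ be the gcd of $r$ and all $a_i-1$ with $i\notin I$. By (8), $(\zeta'_j)^s=1$ for $j\in I$, and $(a_j\bmod s,\zeta'_j)_{j\in I}$ is $s$-admissible. In the pull-back of the corresponding algebra of Lemma 4, take $x_j=y_j$ for $j\in I$. For $i\notin I$ take $x_i=1$, which is allowed because $a_i\equiv1\pmod s$. These vectors realise $\zeta'$. If $\zeta'=\zeta\omega$, the vectors $x_i\otimes v_{a_i}$ in the tensor product with $E^-_1$ realise $\zeta$.

**Positive genus.** Call $i$ *Ramond* if $r$ and $a_i$ are both even. By Lemma 1(b) and (F1), $k_i$ matters only modulo $2$, and only if $i$ is Ramond. By the last relation in (9), the bordism depends on $k$ only through
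$$\pi=\sum_{i\text{ Ramond}}k_i\bmod2.$$
Changing $\pi$ negates the value on $E^-_\kappa$, and this value is non-zero.

*Genus 1.* Let $s=\gcd(r,a_1-1,\dots,a_n-1)$. By Lemma 1(c) we may add any multiple of $s$ to the first argument of $h(a,b)$, at the cost of changing $\pi$. Together with Lemma 1(a), this lets us assume that the handle is $h_d$ with $d\mid s$. In the pull-back of $T_s$, evaluating at $x_i=1$ gives the torus invariant $\beta_d$ of $T_s$. This determines $d$. Then $E^-_\kappa$ determines $\pi$; if $r$ is odd, $\pi=0$ anyway.

*Genus at least 2.* By Lemma 1(d), the product of the handles is $h_1^g$ or $h_1^{g-1}h_r$. For odd $r$ these coincide, so there is only one bordism. For even $r$ with no Ramond index, there are at most two bordisms, and they take opposite non-zero values on $E^-_\kappa$. If $j$ is Ramond, Lemma 1(c,d) gives
$$h_1h_rN(x_j)=h_1h(a_j-1,0)\,x_j=h_1^2x_j.$$
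So we may take the product of the handles to be $h_1^g$, and $E^-_\kappa$ determines $\pi$. ∎

The positive-genus invariants used here are algebraic counterparts of those of Randal-Williams [RW] and Kawazumi [Ka].

## 6. Proof of Theorem C

**Lemma 6.** *Let $p=0$ and $r\geq1$. Let $C=E\oplus D\oplus D'$ in sVec, where $E$ is a finite sum of algebras $E^\pm_\kappa$ and $h_dh_{d'}=0$ in $D'$. If the partition function of $C$ is independent, then its TQFT $Z$ is faithful.*

*Proof.* Only $E$ contributes to $\alpha^\pm_n$. Independence therefore has three consequences.

- (i) Some $E^+_\kappa$ occurs. Otherwise $\alpha_1^-=-\alpha_1^+$.
- (ii) If $r$ is even, some $E^-_\kappa$ occurs. Otherwise $\alpha_1^-=\alpha_1^+$.
- (iii) Two of the parameters $\kappa$ have a ratio that is not a root of unity. Otherwise $\alpha^+_L\alpha^+_{3L}=(\alpha^+_{2L})^2$ for some $L\ge1$.

By duality it suffices to consider $\Sigma,\Sigma'\colon S_{a_1}\sqcup\dots\sqcup S_{a_n}\to\varnothing$ with $Z(\Sigma)=Z(\Sigma')$. The components of $\Sigma$ with boundary give a partition of $\{1,\dots,n\}$ into parts $J$, and
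$$Z(\Sigma)=c\bigotimes_JZ(\Sigma_J).$$
Here $c\ne0$ is the value of the closed components.

By (3), a connected bordism of genus $g$ takes the value $\kappa^{g-1}$ on the basis vectors of $E^+_\kappa$, and $\pm\kappa^{g-1}$ on those of $E^-_\kappa$. It vanishes when two of its inputs come from different summands.

By (iii), $E$ has at least two summands. Insert basis vectors of one of them at the indices in a subset, and basis vectors of another at the remaining indices. The result is non-zero exactly when the subset is a union of parts. Hence $\Sigma$ and $\Sigma'$ give the same partition.

Equality of non-zero pure tensors now gives $Z(\Sigma'_J)=c_JZ(\Sigma_J)$ for scalars $c_J$. Let $g$ and $g'$ be the genera of $\Sigma_J$ and $\Sigma'_J$. Then $c_J=\pm\kappa^{g'-g}$ for every $\kappa$ that occurs. So $g=g'$ by (iii), and then $c_J=1$ by (i). Proposition 5 and (ii) give $\Sigma_J=\Sigma_J'$.

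It follows that the closed parts of $\Sigma$ and $\Sigma'$ have the same value. By independence they are diffeomorphic. ∎

**Proof of C(1).** A faithful TQFT separates all disjoint unions of closed surfaces, so its partition function is independent. It satisfies A(2) by Theorem A.

Conversely, let $\chi$ be independent and satisfy A(2). Choose $E$ as in §4. The numbers $o_e$ of $D$ are integers by A(2). So Lemma 3, applied to $Q_0$ in sVec as in §4, gives an algebra $D'$ with $h_dh_{d'}=0$ such that $E\oplus D\oplus D'$ realises $\chi$. Apply Lemma 6. ∎

**Proof of C(2).** Let $t\in K$ be transcendental over $\mathbb Q$. Put
$$E=\begin{cases}E_t^+\oplus(E_1^+)^{\oplus4}\oplus E_1^-& r\text{ even},\\ E_t^+\oplus(E^+_1)^{\oplus5}& r\text{ odd}.\end{cases}$$
Build $D'$ in Vec from $Q_0$ by Lemma 3, with positive even $n_e$.

Choose the $n_e$ in increasing order of $e$. We require the torus invariant $\beta_e$ of $E\oplus D\oplus D'$ to be positive and divisible by a prime that divides neither $2r$ nor any $\beta_d$ with $d<e$. This is possible because $\beta_e$ equals $e\,n_e$ plus an integer already determined. The integers $\beta_d$ are then multiplicatively independent. If $r\in\{1,2\}$, choose $\varepsilon(1)$ in $D'$ so that the total sphere invariant is $t$.

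The remaining values are $t^{n\rho}+5$ and, for even $r$, $t^{n\rho}+3$. By Eisenstein's criterion, these and $t$ are distinct monic irreducible elements of $\mathbb Q[t]$. So the partition function is independent, and Lemma 6 applies.

For odd $r$ this algebra lies in Vec. For even $r$, every Vec-valued theory has $\alpha_1^+=\alpha_1^-$ by A(3), so none is faithful. ∎

**Proof of C(3).** Let $C$ be a $\Lambda_0$-algebra in a linear category with finite-dimensional Hom spaces. Choose a non-zero polynomial $f$ with $f(N)=0$ on $C_0$. Since $f$ has finitely many monic divisors, there is $L\ge1$ such that $\gcd(f,X^k-1)$ divides $X^L-1$ for every $k\ge1$. Put $s=L+1$, and consider the maps
$$u_b\colon C_{s+1}\to C_{s-1},\qquad x\mapsto h(0,b)\,x=h(b,0)\,x\qquad(b\in\mathbb Z).$$

Let $X$ act on sequences by the shift in $b$. By the definition of $h(0,b)$, the polynomial $f$ annihilates $(u_b)$. By Lemma 1(c), $u_{b+s}=u_b\circ N$. So $u_{b+2s}=u_b$ by Lemma 1(b). Hence $\gcd(f,X^{2s}-1)$ annihilates the sequence, and so does $X^L-1$. In particular $u_1=u_s$.

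However, the two framed bordisms $S_{s+1}\to S_{s-1}$ given by multiplication by $h_1$ and by $h_s$ are different. In the pull-back of the complex algebra $T_s$, they send $1$ to $h_1$ and to $h_s$. These elements differ, because $s\geq2$ and the torus invariants of $T_s$ are pairwise distinct. So the TQFT of $C$ is not faithful. ∎
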